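# Berezin integration on $\mathbb Z_2^n$-manifolds of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the integration problem for $\mathbb Z_2^n$-manifolds, for every $n$ and in every dimension. We construct a canonical algebra of integrands and an integral on it that satisfies Stokes' theorem and the change of variables formula, with the higher Berezinian of Covolo, Ovsienko and Poncin as Jacobian. No restriction is placed on coordinate changes. We prove that, modulo null integrands, this is the only integration theory satisfying three natural axioms. We also prove that the Laurent series method proposed in low dimension works if and only if the even formal coordinates have pairwise distinct degrees. The construction applies to $\mathbb Z$-graded manifolds as well.

## 1. Introduction

Covolo, Ovsienko and Poncin [COP] constructed a trace and a Berezinian over algebras with the sign rule
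$$ab=(-1)^{\langle\deg a,\deg b\rangle}ba,\qquad \deg a,\deg b\in\mathbb Z_2^n .$$
This was the linear algebra for a new geometry, later developed in [CGP]. A $\mathbb Z_2^n$-manifold has three kinds of local coordinates:

- ordinary coordinates $x^1,\dots,x^p$ of degree zero;
- *exotic* coordinates $y^1,\dots,y^q$ of even nonzero degree;
- coordinates $\xi^1,\dots,\xi^m$ of odd degree.

Its functions are formal power series in $y,\xi$ with coefficients smooth in $x$. The exotic coordinates are formal but not nilpotent, and they need not commute. Neither Lebesgue's nor Berezin's rule applies to them.

The integration problem asks for an integral whose Jacobian factor is the Berezinian of [COP]. Bruce [Br1] identifies the lack of such a theory as the obstruction to model building in $\mathbb Z_2^n$-supersymmetry. Aizawa and Ito [AI] list the problem as open and note that there is no accepted definition.

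### Previous results

The published constructions concern $n=2$, $q=1$, $m=2$.

- Poncin [P] integrates sections in which a certain coefficient vanishes, for $p=1$. Bruce [Br2] extends this to $p=2$. The restriction excludes the standard kinetic Lagrangian of a general superfield [DA].
- Poncin and Schouten [PS] use Laurent series in $y$ and take the coefficient of $y^{-1}$. For general $n$ they sketch an approach by generalized fractions, that is, local cohomology, with a restricted group of coordinate changes.
- Aizawa and Ito [AI] argue that the Laurent definition is coordinate dependent for poles of order greater than one; see §8.1. They propose instead to treat $y^2$ as a real variable, which leaves the setting of formal series.

To my knowledge, no change of variables theorem has been proved with more than one exotic coordinate.

### New results

Group the exotic coordinates by degree into blocks $y_1,\dots,y_\ell$ of sizes $q_1,\dots,q_\ell$. We replace the powers of a Laurent variable by *smooth homogeneous functions on $\mathbb R^{q_i}\setminus0$*. We replace the coefficient of $y^{-1}$ by *the spherical mean of the part of homogeneity $-q_i$*.

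Let $\mathcal D_M$ be the sheaf of Berezinian densities. Its transition function $j(\varphi)$ is the Berezinian of the Jacobian matrix times an orientation sign; see (2.3).

**Theorem A (existence).** *Every $\mathbb Z_2^n$-manifold $M$ carries a canonical sheaf $\mathcal L_M\supset\mathcal O_M$ of $\mathbb Z_2^n$-commutative algebras, on which vector fields act. There is a canonical integral on compactly supported sections of $\mathcal D_M\otimes\mathcal L_M$, with the following properties.*

1. *Change of variables: $\int j(\varphi)\,\varphi^*f=\int f$ for every coordinate change $\varphi$. This includes changes depending on graded parameters, such as supersymmetries and translations of $y$.*
2. *Stokes: $\int_M\operatorname{Lie}_X\omega=0$ for every vector field $X$. On a domain with boundary function $\rho$,*
$$\int_{\rho\ge0}\operatorname{Lie}_X\omega=-\int_{\rho=0}X(\rho)\,\omega/d\rho .$$
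3. *Nondegeneracy: if $\int g\omega=0$ for all compactly supported $g\in\mathcal L_M$, then $\omega=0$.*
4. *Uniqueness: on the chart $\mathbb R^p$, every linear functional on compactly supported sections of $\mathcal L$ that kills derivatives and is invariant under the reflections $y^a\mapsto-y^a$ is a multiple of $\int$.*

For $q=0$ we have $\mathcal L=\mathcal O$, and the integral is given by Berezin's rule.

An *integration theory* is, informally, a module of integrands with a coordinate-invariant integral that kills derivatives and is computed by integrating a smooth function of $x$. The axioms are in §6. An integrand $f$ is *null* if $\int gf=0$ for all compactly supported $g\in\mathcal O$.

**Theorem B (there is only one theory).** *Modulo null integrands, every integration theory is isomorphic to that of Theorem A, by a unique $\mathcal O$-linear isomorphism preserving the integral. This isomorphism commutes with derivatives and coordinate changes. The common quotient $\mathcal H$ is, in each chart, the module of generalized fractions. It satisfies Fubini's formula on products.*

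**Theorem C (simpler theories).** *Let $q\ge1$.*

1. *Every coordinate-invariant linear functional on ordinary compactly supported Berezinian densities is zero.*
2. *If the exotic coordinates have pairwise distinct degrees, the coefficient of $(y^1\cdots y^q)^{-1}\xi^1\cdots\xi^m$ defines an invariant integral on completed Laurent series. If two of them have the same degree, then on any covariant algebra in which the $y^a$ are invertible, every invariant functional vanishes on $\mathcal O[1/y^1,\dots,1/y^q]$.*
3. *If $p\ge1$ and two exotic coordinates have the same degree, no integration theory whose integrands form an algebra satisfies Fubini's formula between those coordinates, in the sense of Proposition 8.*

Thus singular integrands are necessary, and Laurent series do not suffice in general. One cannot have both the algebra structure of $\mathcal L$ and the Fubini formula of $\mathcal H$.

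Several ideas come from elsewhere. The spherical residue is that of Guillemin [G] and Wodzicki [W] for pseudodifferential symbols. Twisting a product by a sign cocycle goes back to Scheunert [S]. Rothstein [R] factored coordinate changes into a linear and an exponential part for the ordinary Berezin integral. The dual module in §6 is a graded analogue of the formal densities of Chen, Sun and Wang [CSW], and Lemma 6 imitates Peetre's characterization of differential operators.

## 2. Conventions

Write $\varepsilon(a,b)=(-1)^{\langle\deg a,\deg b\rangle}$. Put $\theta=(y,\xi)$ and $(u^A)=(x,\theta)$. Inside $\varepsilon$, an index stands for the corresponding coordinate.

The formal coordinates $\theta$ are divided into *blocks*, one for each degree that occurs, and are numbered block by block. The exotic block $y_i$ has degree $\gamma_i$ and size $q_i\ge1$. Upper indices denote single coordinates.

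We allow a finite, possibly empty, set of formal parameters $\eta$ of arbitrary degrees. For open $U\subset\mathbb R^p$, put
$$\mathcal O(U)=C^\infty(U)[[\theta,\eta]].$$
Give $C^\infty(U)$ weight $0$, each $\theta^a$ weight $1$, and each parameter weight $2$. Let $F^k$ be the ideal of series of weight at least $k$.

The $\partial_A$ are left derivatives:
$$\partial_A(fg)=(\partial_Af)g+\varepsilon(A,f)\,f\,\partial_Ag.$$
A vector field is a graded derivation that kills the parameters and is continuous for the filtration. It equals $\sum X^A\partial_A$ with $X^A=X(u^A)$, since a derivation of $C^\infty(U)$ is determined by its values on the coordinates.

A **coordinate change** $\varphi:U\to U'$ is an algebra isomorphism $\varphi^*:\mathcal O(U')\to\mathcal O(U)$ that preserves degrees and the filtration, fixes the parameters, and satisfies
$$\varphi^*c\equiv c\circ\chi\quad(c\in C^\infty(U')),\qquad \varphi^*\theta\equiv A(x)\theta\pmod{F^2}.\tag{2.1}$$
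Here $\chi:U\to U'$ is a diffeomorphism, and $A(x)$ is real, invertible and block diagonal. We write $A_i$ for its exotic blocks and $A_{\rm odd}$ for its odd part.

Every isomorphism of $\mathbb Z_2^n$-domains is a coordinate change in this sense. Indeed, it is given by substitution [CGP], and preservation of degrees forces (2.1).

The Jacobian matrix $J(\varphi)_{AB}=\partial_A(\varphi^*u^B)$ has degree zero in the sense of [COP]. Since $(\varphi^*)^{-1}\partial_A\varphi^*$ is a vector field,
$$\partial_A\varphi^*f=\sum_BJ(\varphi)_{AB}\,\varphi^*\partial_Bf,\qquad J(\psi\varphi)=J(\varphi)\,\varphi^*J(\psi).\tag{2.2}$$

We use the following properties of the higher Berezinian [COP, Theorems 2–4]; see also [CM].

- **(B1)** It is multiplicative on invertible matrices of degree zero, has values of degree zero, and commutes with homomorphisms of graded algebras.
- **(B2)** On an invertible block triangular matrix with diagonal blocks over $C^\infty(U)$, it is the product of the determinants of the even blocks divided by the product of those of the odd blocks.
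- **(B3)** If $t$ has degree zero and $t^2=0$, then $\operatorname{Ber}(1+tN)=1+t\sum_A\varepsilon(A,A)N_{AA}$.

Define
$$j(\varphi)=\operatorname{sgn}\Big(\det\chi'\prod_i\det A_i\Big)\operatorname{Ber}J(\varphi),\qquad T_\varphi f=j(\varphi)\,\varphi^*f.\tag{2.3}$$
By (2.2) and (B1), $j(\psi\varphi)=j(\varphi)\varphi^*j(\psi)$. Hence $T_{\psi\varphi}=T_\varphi T_\psi$. The maps $T_\varphi$ are the transition maps of $\mathcal D_M$.

## 3. The algebra of integrands

### 3.1. Definition

For $k\in\mathbb Z^\ell$ and $\nu\in\mathbb Z_2^\ell$, let $C_{k,\nu}(U)$ consist of the smooth real functions on $U\times\prod_i(\mathbb R^{q_i}\setminus0)$ such that
$$f(x,t_1y_1,\dots,t_\ell y_\ell)=\prod_i|t_i|^{k_i}(\operatorname{sgn}t_i)^{\nu_i}\,f(x,y)\qquad(t_i\in\mathbb R\setminus0).$$
Give this space degree $\sum\nu_i\gamma_i$ and weight $\sum k_i$. Put
$$\sigma(\nu,\nu')=(-1)^{\sum_{i>i'}\nu_i\nu'_{i'}\langle\gamma_i,\gamma_{i'}\rangle},$$
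and let $e_i$ be the $i$-th unit vector of $\mathbb Z_2^\ell$. For $f\in C_{k,\nu}$, $g\in C_{k',\nu'}$ and $y^a$ in block $i$, define
$$f\star g=\sigma(\nu,\nu')fg,\qquad \partial_af=\sigma(e_i,\nu)\frac{\partial f}{\partial y^a}.\tag{3.1}$$
The right sides use the pointwise product and the ordinary derivative. Derivatives in $x$ are the ordinary ones.

Adjoin $\xi$ and $\eta$ as free $\mathbb Z_2^n$-commutative generators. Let **$\mathcal L(U)$** be the set of formal sums
$$f=\sum f_{k,\nu,\beta,\mu}\,\xi^\beta\eta^\mu,\qquad f_{k,\nu,\beta,\mu}\in C_{k,\nu}(U),$$
which, locally on $U$, have only finitely many nonzero terms below any given weight. This is a sheaf on $\mathbb R^p$. Supports always refer to the variable $x$.

**Lemma 1.** *$\mathcal L$ is a sheaf of associative $\mathbb Z_2^n$-commutative algebras containing $\mathcal O$. The $\partial_A$ are graded-commuting derivations of $\mathcal L$ extending those of $\mathcal O$. If $y^a,y^b$ lie in the same block and $f\in C_{k,\nu}$, then*
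$$y^b\star\partial_af=y^b\,\partial f/\partial y^a.\tag{3.2}$$

*Proof.* The sign $\sigma$ is bimultiplicative, so $\star$ is associative. Since $\langle\gamma_i,\gamma_i\rangle=0$, we have $\sigma(\nu,\nu')\sigma(\nu',\nu)=\varepsilon(f,g)$. This gives graded commutativity, both of the product and of the derivatives.

Write $f_a=\partial f/\partial y^a$ and $s=\sigma(\nu,\nu')\sigma(e_i,\nu+\nu')$. Then
$$\partial_a(f\star g)=s(f_ag+fg_a),\qquad (\partial_af)\star g=sf_ag,\qquad \varepsilon(a,f)\,f\star\partial_ag=sfg_a.$$
This is the Leibniz rule. Formula (3.2) follows from $\sigma(e_i,e_i)=1$.

A $\star$-monomial in the $y^a$, taken in increasing block order, equals the ordinary monomial. So $C^\infty(U)[y]$ embeds, and $\partial_ay^b=\delta_a^b$. All these properties persist after adjoining $\xi,\eta$ and completing by weight. ∎

From now on we omit $\star$. By Lemma 1, every vector field $\sum X^A\partial_A$ acts on $\mathcal L$, and this action preserves brackets.

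### 3.2. Coordinate changes

Call a coordinate change $\lambda$ *linear* if the congruences (2.1) are equalities. Let $\mathfrak n(U)$ be the Lie algebra of degree zero vector fields with all coefficients in $F^2$. Its elements raise weight by at least one. So $\exp V$ converges on both $\mathcal O$ and $\mathcal L$, and is an automorphism of each.

**Lemma 2.** *Every coordinate change factors uniquely as $\varphi^*=(\exp V)\lambda^*$, with $\lambda$ linear and $V\in\mathfrak n(U)$.*

*Proof.* The change $\lambda$ must be the one given by $\chi$ and $A$ in (2.1). Put $\Phi=\varphi^*(\lambda^*)^{-1}$. Then $\Phi-1$ maps $F^k$ into $F^{k+1}$, and $\mathcal O$ into $F^2$. Hence $V=\log\Phi$ converges and takes values in $F^2$. It kills the parameters. It is a derivation, because on each $\mathcal O/F^k$ it is the logarithm of a unipotent automorphism. ∎

For linear $\lambda$, define
$$\lambda^*(f\,\xi^\beta\eta^\mu)=f\big(\chi(x),A_1(x)y_1,\dots,A_\ell(x)y_\ell\big)\,(A_{\rm odd}\xi)^\beta\eta^\mu .$$
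This preserves $k$ and $\nu$, so it is an algebra isomorphism $\mathcal L(U')\to\mathcal L(U)$. For general $\varphi$, define $\varphi^*=(\exp V)\lambda^*$ on $\mathcal L$.

**Proposition 3.** *These maps commute with restriction and satisfy $(\psi\varphi)^*=\varphi^*\psi^*$. For every vector field $X$, the operator $\varphi^*X(\varphi^*)^{-1}$ on $\mathcal L$ is the action of the transformed vector field.*

*Proof.* Compatibility with restriction is clear.

For linear $\lambda$, the last assertion is equivalent to the chain rule (2.2) on $\mathcal L$. By the Leibniz rule it suffices to check this for $f\in C_{k,\nu}$. For a derivative in block $i$, it is the ordinary chain rule multiplied by $\sigma(e_i,\nu)$. For a derivative in $x$, it is the ordinary chain rule combined with (3.2). For a derivative in $\xi$, both sides vanish.

For $\exp V$, the assertion follows from the identity $(\exp V)X\exp(-V)=\exp(\operatorname{ad}V)X$, which holds on both $\mathcal O$ and $\mathcal L$.

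Now let $\varphi^*=(\exp V)\lambda_1^*$ and $\psi^*=(\exp W)\lambda_2^*$. Put $W'=\lambda_1^*W(\lambda_1^*)^{-1}\in\mathfrak n(U)$. On both algebras,
$$\varphi^*\psi^*=(\exp V)(\exp W')\lambda_1^*\lambda_2^*=(\exp Z)(\lambda_2\lambda_1)^*,$$
where $Z$ is the Campbell–Hausdorff series of $V$ and $W'$. This series converges in $\mathfrak n(U)$, since a bracket of $k$ elements has coefficients in $F^{k+1}$. By uniqueness in Lemma 2, the right side is the definition of $(\psi\varphi)^*$. ∎

The sheaves $\mathcal L$ on the charts of $M$ therefore glue to a canonical sheaf $\mathcal L_M$, on which vector fields act. The operators $T_\varphi$ extend to $\mathcal L$ and are the transition maps of $\mathcal D_M\otimes\mathcal L_M$.

## 4. The integral and the change of variables formula

Let $\mathbb S=\prod_iS^{q_i-1}$, where $S^0=\{\pm1\}$. Write $\operatorname{av}$ for the mean over $\mathbb S$, or over a single sphere. Put $\mathbf q=(q_1,\dots,q_\ell)$ and $\xi^{\rm top}=\xi^1\cdots\xi^m$. Define
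$$\operatorname{Res}f=\sum_{\nu,\mu}\operatorname{av}\big(f_{-\mathbf q,\nu,{\rm top},\mu}\big)\,\eta^\mu,\qquad \int f=\int_U\operatorname{Res}f\;dx .$$
The second formula applies to compactly supported $f$, and has values in $\mathbb R[[\eta]]$.

**Lemma 4.** *We have $\operatorname{Res}\partial_{\theta^a}f=0$ and $\operatorname{Res}\partial_{x^i}f=\partial_{x^i}\operatorname{Res}f$. For linear $\lambda$,*
$$\operatorname{Res}(T_\lambda f)=|\det\chi'|\;(\operatorname{Res}f)\circ\chi.\tag{4.1}$$

*Proof.* Let $g$ be smooth and positively homogeneous of degree $-d$ on $\mathbb R^d\setminus0$. For any norm $N$, polar coordinates give
$$\int_{1\le N(y)\le2}g\,dy=\log2\cdot\operatorname{vol}(S^{d-1})\cdot\operatorname{av}g .$$
The right side does not depend on $N$. A linear substitution therefore gives
$$\operatorname{av}(g\circ A)=|\det A|^{-1}\operatorname{av}g.\tag{4.2}$$
If $g=\partial h/\partial y^a$ with $h$ homogeneous of degree $1-d$, apply the divergence theorem on $1\le|y|\le2$. The two boundary terms cancel, so $\operatorname{av}g=0$.

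Applied in one block, this proves $\operatorname{Res}\partial_{y^a}f=0$. An odd derivative has no $\xi^{\rm top}$ term. The assertion for $\partial_{x^i}$ is clear.

Odd coordinates in the same block anticommute, so $\lambda^*\xi^{\rm top}=(\det A_{\rm odd})\xi^{\rm top}$. By (4.2),
$$\operatorname{Res}\lambda^*f=\frac{\det A_{\rm odd}}{\prod_i|\det A_i|}\,(\operatorname{Res}f)\circ\chi .$$
The matrix $J(\lambda)$ is block triangular, so (B2) gives $j(\lambda)=|\det\chi'|\prod_i|\det A_i|/\det A_{\rm odd}$. This proves (4.1). ∎

In particular, $\int\partial_Af=0$ for compactly supported $f$. For a homogeneous vector field $X$, define the Lie derivative of densities by
$$\operatorname{Lie}_Xf=\sum_A\varepsilon(A,A)\,\varepsilon(A,X)\,\partial_A(X^Af).$$

**Proposition 5.** *If $\varphi^*=\exp V$ with $V\in\mathfrak n(U)$, then $T_\varphi=\exp(\operatorname{Lie}_V)$ on $\mathcal L(U)$.*

*Proof.* Let $\varphi_t^*=\exp(tV)$ and $T_t=T_{\varphi_t}$. Modulo any $F^N$, the matrix $J(\varphi_t)$ is polynomial in $t$ and congruent to $1$ modulo $F^1$. It is therefore invertible over $(\mathcal O/F^N)[t]$. By (B1), $j(\varphi_t)$ is polynomial in $t$ modulo $F^N$. Hence, locally on $U$, each weight component of $T_tf$ is polynomial in $t$.

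We have $J(\varphi_t)_{AB}\equiv\delta_{AB}+t\,\partial_AV^B$ modulo $t^2$. By (B3) and the Leibniz rule,
$$\frac d{dt}\Big|_{t=0}T_tf=\sum_A\varepsilon(A,A)(\partial_AV^A)f+Vf=\operatorname{Lie}_Vf .$$
Since $T_{s+t}=T_sT_t$, it follows that $\frac d{dt}T_t=\operatorname{Lie}_VT_t$. Taylor's formula, applied to each weight component, gives $T_t=\exp(t\operatorname{Lie}_V)$. The series converges because $\operatorname{Lie}_V$ raises weight. ∎

**Proof of Theorem A(1).** By Lemma 2 and $T_{\psi\varphi}=T_\varphi T_\psi$, there are two cases. For linear changes, use (4.1) and the classical change of variables formula. For $\varphi^*=\exp V$, Proposition 5 gives
$$T_\varphi f-f=\operatorname{Lie}_Vh,\qquad h=\sum_{k\ge1}\frac{\operatorname{Lie}_V^{\,k-1}f}{k!}.\tag{4.3}$$
The support of $h$ lies in that of $f$. So the right side is a finite sum of derivatives of compactly supported sections, and its integral is zero. ∎

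Partitions of unity of degree zero exist on $M$ [CGP]. Choose one, $(h_\alpha)$, subordinate to an atlas, and put $\int_M\omega=\sum_\alpha\int h_\alpha\omega$. Applying A(1) to the sections $h_\alpha h'_\beta\omega$ shows that this is independent of the atlas and the partition. It is invariant under all isomorphisms, with or without parameters.

## 5. The rest of Theorem A

### Stokes' theorem

We first check that $\operatorname{Lie}_X$ is globally defined. Let $X=\varphi^*X'(\varphi^*)^{-1}$. Adjoin a new parameter $\tau$ with the degree of $X$. Then $\tau X$ and $\tau X'$ lie in $\mathfrak n$, and $\operatorname{Lie}_{\tau X}=\tau\operatorname{Lie}_X$. From $\varphi^*\exp(\tau X')=\exp(\tau X)\varphi^*$ and Proposition 5 we get
$$T_\varphi\exp(\tau\operatorname{Lie}_{X'})=\exp(\tau\operatorname{Lie}_X)\,T_\varphi .$$
The coefficient of $\tau$ gives $T_\varphi\operatorname{Lie}_{X'}=\operatorname{Lie}_XT_\varphi$. Now $\int_M\operatorname{Lie}_X\omega=\sum_\alpha\int\operatorname{Lie}_X(h_\alpha\omega)=0$ by Lemma 4.

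A *boundary function* is a degree zero function $\rho\in\mathcal O_M(M)$ whose reduction $\rho_0$ has $0$ as a regular value. Cover $M$ by charts that either miss $\{\rho_0=0\}$ or have $x^1=\rho$. In a chart of the second kind, put
$$\int_{\rho\ge0}f=\int_{x^1\ge0}\operatorname{Res}f\,dx,\qquad \int_{\rho=0}f/d\rho=\int_{x^1=0}\operatorname{Res}f\,dx^2\cdots dx^p .$$
In a chart of the first kind, the first integral is taken over $\{\rho_0>0\}$ and the second is zero.

A transition between charts of the second kind fixes $x^1$. In its factorization we therefore have $\chi^1=x^1$ and $V^1=0$. So (4.3) contains no derivative in $x^1$, and together with (4.1) it shows that the integral over each slice $x^1=\text{const}$ is unchanged. On the other overlaps A(1) applies. Both integrals are thus globally defined.

In a chart of the second kind, Lemma 4 gives
$$\int_{\rho\ge0}\operatorname{Lie}_Xf=\int_{x^1\ge0}\partial_{x^1}\operatorname{Res}(X^1f)\,dx=-\int_{\rho=0}X(\rho)f/d\rho .$$
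In a chart of the first kind both sides vanish. Summing over a partition of unity proves A(2). ∎

### Nondegeneracy

Work in a chart. By expanding in $\eta$, we may assume there are no parameters. Suppose $h=f_{k,\nu,\beta}\ne0$. Let $\beta'$ be the set of odd indices complementary to $\beta$. Let $c(x)\ge0$ be a bump function that is positive at a point where $h(x,\cdot)\neq0$. Put
$$g=c\,h\prod_i|y_i|^{-q_i-2k_i}\,\xi^{\beta'}.$$
Homogeneity, parity under each $y_i\mapsto-y_i$, and the odd monomials show that only the term $h\xi^\beta$ of $f$ contributes to $\operatorname{Res}(gf)$. Hence
$$\int gf=\pm\int c\operatorname{av}(h^2)\,dx\ne0 .$$
This proves A(3). ∎

In particular, $j(\varphi)$ is the only factor of degree zero for which A(1) holds. The integral thus determines the higher Berezinian of a Jacobian matrix.

### Uniqueness on $\mathcal L$

Here there are no parameters. Let $I$ be a functional as in A(4). It suffices to show that $\int f=0$ implies $I(f)=0$. We reduce $f$ in steps that change neither $I(f)$ nor $\int f$.

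Group the terms without $\xi^{\rm top}$ by their first missing odd coordinate $\xi^a$. Each group $g$ equals $\partial_{\xi^a}(\xi^ag)$, so we may discard it.

Group the remaining terms with $k\ne-\mathbf q$ by the first $i$ for which $k_i\ne-q_i$. By (3.2) and Euler's identity,
$$\sum_{a\in\text{block }i}\partial_a(y^ag)=(k_i+q_i)g\qquad(g\in C_{k,\nu}).$$
Dividing term by term by $k_i+q_i$ expresses each group as a finite sum of derivatives. We discard these too.

What remains is
$$f=h\Big(x,\frac{y_1}{|y_1|},\dots,\frac{y_\ell}{|y_\ell|}\Big)\,w\,\xi^{\rm top},\qquad w=\prod_i|y_i|^{-q_i},\quad h\in C_c^\infty(\mathbb R^p\times\mathbb S).$$
The reflections permute the components of $\mathbb R^p\times\mathbb S$ transitively. So we may assume that $h$ is supported in one component.

Since $h$ has integral zero, de Rham's theorem gives $h=\operatorname{div}W$ for a compactly supported vector field $W=(W_x,W_1,\dots,W_\ell)$, with $W_i$ tangent to the $i$-th sphere. Extend its components to be positively homogeneous of degree zero in each block. In polar coordinates, $hw$ is the Euclidean divergence of
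$$w\,(W_x,|y_1|W_1,\dots,|y_\ell|W_\ell).$$
On each $C_{k,\nu}$ the ordinary derivatives equal $\pm\partial_A$. So $f$ is a sum of derivatives and $I(f)=0$. This proves A(4). ∎

## 6. There is only one integration theory

In §§6–7 there are no parameters.

A **covariant module** is a sheaf $\mathcal E$ of left $\mathcal O$-modules on $\mathbb R^p$, with linear maps $\varphi^*:\mathcal E(U')\to\mathcal E(U)$ for all coordinate changes. These maps are required to be functorial, to commute with restriction, and to satisfy $\varphi^*(gf)=\varphi^*g\,\varphi^*f$ for $g\in\mathcal O$.

It is a **covariant algebra** if the module structure comes from a homomorphism $\mathcal O\to\mathcal E$ of associative unital algebras, and the $\varphi^*$ are algebra homomorphisms. A linear functional $I$ on compactly supported sections is **invariant** if $I(T_\varphi f)=I(f)$ for all $\varphi$.

An **integration theory** consists of the following data.

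- **(I1)** A covariant module $\mathcal E$.
- **(I2)** A nonzero $C^\infty$-linear sheaf map $R:\mathcal E\to C^\infty$ such that $I(f)=\int R(f)\,dx$ is invariant.
- **(I3)** Linear sheaf maps $\partial_A:\mathcal E\to\mathcal E$ that satisfy the Leibniz rule over $\mathcal O$, with $I(\partial_Af)=0$ for compactly supported $f$.

If $p=0$, we also require that for each $f$ one has $R(F^Nf)=0$ for large $N$. For $p\ge1$ no continuity is assumed. By Theorem A, $(\mathcal L,\operatorname{Res})$ is an integration theory.

Let $\mathcal H$ be the sheaf of $C^\infty$-linear maps $\Psi:\mathcal O\to C^\infty$ that locally vanish on some $F^N$. It is a left $\mathcal O$-module under $(h\Psi)(g)=\Psi(gh)$. For any integration theory, define
$$\kappa(f)(g)=R(gf).$$
The map $\kappa$ is $\mathcal O$-linear, and its kernel is the sheaf of null integrands.

**Lemma 6.** *$\kappa$ takes values in $\mathcal H$.*

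*Proof.* For $p=0$ this is assumed. Let $p\ge1$, and suppose that $\kappa(f)$ vanishes on no $F^N$ in any neighbourhood of $x_0$. Then there are points $x_k\to x_0$ and local sections $g_k\in F^k$ with $R(g_kf)(x_k)\ne0$. This condition on $x_k$ is open, so we may take the $x_k$ distinct and different from $x_0$.

Multiplying by bump functions and constants, arrange that the $g_k$ are supported in pairwise disjoint open balls and that $R(g_kf)(x_k)=k$. The series $g=\sum g_k$ converges in $\mathcal O$, because $g_k\in F^k$. Near $x_k$ it equals $g_k$. Thus $R(gf)(x_k)=k$, which contradicts the continuity of $R(gf)$ at $x_0$. ∎

**Lemma 7.** *$\kappa:\mathcal E\to\mathcal H$ is a surjection of sheaves.*

*Proof.* Apply (I3) to $c(x)f$ for all test functions $c$. This gives $R\,\partial_a=0$ for every formal coordinate $\theta^a$. Hence, for homogeneous $g\in\mathcal O$,
$$R(g\,\partial_af)=-\varepsilon(a,g)\,R\big((\partial_ag)f\big).\tag{6.1}$$
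Let $E=\sum_a\theta^a\partial_a$. Taking $g=\theta^a$ and summing gives $R(Ef)=(m-q)R(f)$. Also $E(gf)=(Eg)f+gEf$. So the operator $P=m-q-E$ satisfies
$$\kappa(Pf)(g)=\kappa(f)(Eg).$$

Fix a point $x_0$. Invariance of $I$ implies that $R$ commutes with translations of $x$. Since $R\ne0$, there is a section $f$ near $x_0$ with $R(f)(x_0)\neq0$. Dividing by $R(f)$, we may assume $R(f)=1$. By Lemma 6, after shrinking the neighbourhood, $\kappa(f)$ vanishes on some $F^{N+1}$. Put
$$f_0=\prod_{k=1}^N(1-P/k)\,f .$$
The operator $E$ acts on monomials of weight $k$ as multiplication by $k$. Therefore $\kappa(f_0)(g)=g|_{\theta=0}$.

By (6.1), $\kappa(\partial_\theta^\alpha f_0)$ is a nonzero constant times the map that extracts the coefficient of $\theta^\alpha$. These maps generate $\mathcal H$ locally over $C^\infty$. ∎

**Proof of Theorem B.** By Lemmas 6 and 7, $\kappa$ identifies $\mathcal E$ modulo null integrands with $\mathcal H$. It carries $R$ to $\Psi\mapsto\Psi(1)$. The same holds for $\mathcal L$, which gives the isomorphism. Any $\mathcal O$-linear isomorphism that preserves integrals preserves $R$, and hence $\kappa$. So it is unique.

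An element $\Psi\in\mathcal H$ is determined by the numbers $\int\Psi(g)\,dx$, for homogeneous compactly supported $g$. By (I2) and (I3),
$$\int\kappa(\varphi^*f)(T_\varphi g)\,dx=\int\kappa(f)(g)\,dx,$$
$$\int\kappa(\partial_Af)(g)\,dx=-\varepsilon(A,g)\int\kappa(f)(\partial_Ag)\,dx .$$
These formulas determine $\kappa(\varphi^*f)$ and $\kappa(\partial_Af)$ from $\kappa(f)$, in a way that does not depend on the theory. So coordinate changes and derivatives descend to the quotient and commute with the isomorphism.

*Generalized fractions.* In a fixed chart, take $\mathcal O[1/y^1,\dots,1/y^q]$, and let $R$ be the coefficient of $(y^1\cdots y^q)^{-1}\xi^{\rm top}$. Up to sign, the values $\kappa(f)(\theta^\alpha)$ are exactly the coefficients of those monomials of $f$ in which every $y^a$ has negative exponent. Hence
$$\mathcal H\cong\mathcal O[1/y^1,\dots,1/y^q]\Big/\sum_a\mathcal O[1/y^b:b\ne a].$$
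This is the module of generalized fractions. It therefore carries an action of *all* coordinate changes under which its integral is invariant.

*Fubini's formula.* Let $\omega$ and $\omega'$ be sections of $\mathcal D\otimes\mathcal H$ on $M$ and $M'$, given in charts by $\Psi$ and $\Psi'$. On the product chart define $\omega\boxtimes\omega'$ by
$$c(x,x')\,\theta^\alpha\theta'^{\alpha'}\longmapsto c(x,x')\,\Psi(\theta^\alpha)\,\Psi'(\theta'^{\alpha'}).$$
This is the unique section such that
$$\int gg'\,(\omega\boxtimes\omega')=\int g\omega\cdot\int g'\omega'$$
for all compactly supported functions $g,g'$ on the two charts. That characterization does not involve coordinates, so the local sections glue. For compactly supported $\omega,\omega'$, partitions of unity give $\int_{M\times M'}\omega\boxtimes\omega'=\int_M\omega\cdot\int_{M'}\omega'$. ∎

## 7. Proof of Theorem C

The negative results below use only linear changes whose blocks have positive determinant. They are therefore independent of orientation conventions.

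### Ordinary sections

Let $I$ be an invariant functional on $\mathcal O$, or on a covariant algebra in which the $y^a$ are invertible. Let $f$ be a compactly supported element of $\mathcal O$, or of $\mathcal O[1/y^1,\dots,1/y^q]$, respectively.

Let $T_a$ be the operator (2.3) for the change $\theta^a\mapsto2\theta^a$. It multiplies a monomial $c(x)y^\alpha\xi^\beta$ by $2^{\alpha_a+1}$ if $\theta^a$ is exotic, and by $2^{\beta_a-1}$ if $\theta^a$ is odd.

Group the monomials of $f$ by the first $a$ for which this factor is not $1$. There are finitely many groups. Termwise division shows that each lies in the image of the corresponding $T_a-1$, so $I$ kills it. Thus
$$I(f)=I(h),\qquad h=c(x)\,(y^1\cdots y^q)^{-1}\xi^{\rm top},\tag{7.1}$$
where $h$ is the one remaining term of $f$. If $f\in\mathcal O$ and $q\ge1$, then $h=0$. This proves C(1) in a chart, and a partition of unity gives it globally.

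### Laurent series with a repeated degree

Suppose $y^1$ and $y^2$ have the same degree. They commute. The shears
$$s_1:y^1\mapsto y^1+y^2,\qquad s_2:y^2\mapsto y^1+y^2$$
are coordinate changes with $j=1$. In particular $y^1+y^2$ is invertible. The identity
$$\frac1{y^1y^2}=\frac1{(y^1+y^2)\,y^2}+\frac1{y^1\,(y^1+y^2)}$$
gives $h=s_1^*h+s_2^*h$. Hence $I(h)=2I(h)$, so $I(h)=0$. By (7.1), $I$ vanishes on all Laurent series.

### Laurent series with distinct degrees

Suppose all $q_i=1$. Let $\mathcal K\subset\mathcal L$ consist of the series whose terms all satisfy $\nu\equiv k\pmod2$. This is the algebra of Laurent series in $y$, completed by weight. It contains $\mathcal O$, is complete, and is stable under derivatives and linear changes. By Lemma 2 it is stable under all coordinate changes.

Let $s=\operatorname{sgn}y^1\cdots\operatorname{sgn}y^q\in\mathcal L$. All its derivatives vanish, so $\varphi^*s=\big(\prod_i\operatorname{sgn}A_i\big)s$. For $f\in\mathcal K$, the coefficient of $(y^1\cdots y^q)^{-1}\xi^{\rm top}$ equals $\operatorname{Res}(fs)$, up to a fixed sign. Let $I_{\mathcal K}(f)$ be the integral of this coefficient over $x$. Applying A(1) to $fs$ gives
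$$I_{\mathcal K}\big(\operatorname{sgn}(\det\chi')\operatorname{Ber}J(\varphi)\,\varphi^*f\big)=I_{\mathcal K}(f).$$
So $I_{\mathcal K}$ is a well-defined integral of Berezinian sections with coefficients in $\mathcal K$, over an oriented base. Equivalently, it is an invariant integral of densities with coefficients in $\mathcal Ks$. This completes the proof of C(2).

### Algebras and Fubini's formula

Call a section *independent of $y^a$* if it is fixed, on every open subset, by all linear changes that alter only $y^a$. Suppose an algebra of integrands satisfied Fubini's formula between $y^1$ and $y^2$. It would contain a product $f_1f_2$ with $R(f_1f_2)\neq0$, where $f_1$ is independent of $y^2$ and $f_2$ is independent of $y^1$. The following proposition rules this out, and is the precise form of C(3).

**Proposition 8.** *Let $p\ge1$, and let $y^1,y^2$ have the same degree. Let $(\mathcal E,R)$ be an integration theory in which $\mathcal E$ is a covariant algebra. If $f_1\in\mathcal E(U)$ is independent of $y^2$ and $f_2\in\mathcal E(U)$ is independent of $y^1$, then $R(f_1f_2)=0$.*

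*Proof.* Fix $x_0\in U$ and put $a=x^1-x_0^1$. Consider
$$\psi:(y^1,y^2)\mapsto(-y^2,\;y^1+ay^2),\qquad \varphi:(y^1,y^2)\mapsto(y^1,\;y^1+ay^2).$$
The first is a coordinate change on all of $U$. The second is one on $\{a>0\}$, where $j(\varphi)=a$.

On that set $\varphi$ alters only $y^2$, and $(\psi^*)^{-1}\varphi^*$ alters only $y^1$. Hence $\varphi^*(f_1f_2)=f_1\,\psi^*f_2$. Invariance, applied after multiplication by test functions of $x$, gives
$$R(f_1f_2)=a\,R(f_1\,\psi^*f_2)\qquad\text{on }\{a>0\}.$$
The function $R(f_1\psi^*f_2)$ is smooth on all of $U$. Letting $x\to x_0$ gives $R(f_1f_2)(x_0)=0$. ∎

## 8. Examples and consequences

### 8.1. Examples

**One exotic coordinate.** By C(2), the Laurent integral of [PS] is invariant for poles of every order. The counterexample proposed in [AI, §3.2] uses
$$y\mapsto G(y)+\xi^1\xi^2,\qquad G(y)=y+y^3,$$
whose Berezinian is $G'$. The $\xi^1\xi^2$-coefficients of the transforms of $y^k$ and $y^k\xi^1\xi^2$ are $(G^k)'$ and $G^kG'$. Their residues are $0$ and $\delta_{k,-1}$, as invariance requires. So the extra terms found there cancel.

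**Quaternionic signs.** Let $a,b,c$ be exotic coordinates with the degrees of $\mathrm i,\mathrm j,\mathrm k$ in [COP]. They anticommute pairwise. The change
$$(a,b,c)\mapsto(a+bc,\;b+ca,\;c)$$
has higher Berezinian $1+c^2$. It multiplies $(ab)^{-1}$ by $(1+t)^{-1}(1+t')^{-1}$, where $t=bca^{-1}$ and $t'=cab^{-1}$ are central and $tt'=-c^2$. The part of this factor not involving $a,b$ is $\sum_k(tt')^k=(1+c^2)^{-1}$. It cancels the Berezinian exactly.

**A repeated degree.** Take one exotic block of size $q$, no odd coordinates, and a positive definite matrix $Q$. Formula (4.2) gives the analogue of the Gaussian integral:
$$\operatorname{Res}\,(y^{\mathsf T}Qy)^{-q/2}=(\det Q)^{-1/2}.$$

### 8.2. Haar integrals

Suppose $M$ has a global homogeneous frame, written in a chart as $X_A=\sum_BN_{AB}\partial_B$. Let $\mu=(\operatorname{Ber}N)^{-1}$, multiplied by the sign of the determinant of the reduced even part of $N$.

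If $\varphi$ carries one local expression of the frame to another, then $N\,J(\varphi)=\varphi^*N'$. By (B1), $\mu$ is therefore a global density, and it is preserved by every automorphism that preserves the frame. By Theorem A, $f\mapsto\int f\mu$ is a nonzero functional invariant under all such automorphisms. Taking a left-invariant frame gives a left-invariant integral on every $\mathbb Z_2^n$-Lie group.

### 8.3. An action principle

On a coordinate superspace, let $D_1,\dots,D_s$ be homogeneous vector fields of divergence zero, meaning $\operatorname{Lie}_{D_i}=D_i$. Let $P(\Phi)$ be any polynomial without constant term in homogeneous fields $\Phi$ and their iterated $D_i$-derivatives. Since $\mathcal L$ is an algebra,
$$S(\Phi)=\int P(\Phi)$$
is defined for all compactly supported fields in $\mathcal L$, with no constraint on their components.

By A(1), $S$ is invariant under every transformation that has $j=1$ and commutes with the $D_i$. This includes the supertranslations of [Br2]. By A(2), the first variation is the integral of $\delta\Phi$ times the usual Euler–Lagrange expression. By A(3), with variations allowed to depend on parameters, it vanishes exactly when the superfield Euler–Lagrange equations hold.

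If $q\ge1$, a nonzero value of $S$ requires singular fields. By C(1), no coordinate-invariant integral can avoid this.

### 8.4. $\mathbb Z$-graded manifolds

Sections 2–5 used only two facts about blocks: each block is homogeneous, and coordinate changes satisfy (2.1).

For a $\mathbb Z$-graded manifold in the sense of [V], take $n=1$ and let each block consist of the coordinates of one nonzero $\mathbb Z$-degree. Degree-preserving substitutions satisfy (2.1) and extend to all formal series. Properties (B1)–(B3) hold for the classical Berezinian. Hence **Theorem A holds for every finite-dimensional $\mathbb Z$-graded manifold**, with $\mathcal L_M$ graded by parity. This includes non-negatively graded manifolds with coordinates of positive even degree.
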